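\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title[Two-phase rigidity on the sphere]{Two-phase rigidity on the sphere:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisterzo and Sakaguchi proved that a domain of $\sss^n$ which supports a solution to the overdetermined two-phase torsion problem is a geodesic ball, provided that its boundary is $C^{2,\alpha}$ and lies in an open hemisphere. We give a one-page proof, whose only tools are the maximum principle and Hopf's lemma on a half-space. It covers arbitrary open sets, closed hemispheres and the hyperbolic space.

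The same authors also state that in $\sss^2$ the hemisphere assumption can be replaced by simple connectedness. We show by a counterexample that this second statement is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and a nonempty open set $\Omega\subset\sss^n$ whose exterior $\Omega^-:=\sss^n\setminus\overline\Omega$ is nonempty, and put $\gamma:=|\Omega|/|\Omega^-|$. We are concerned with the overdetermined problem
\begin{equation}\label{main}
-\Delta u=\chi_\Omega-\gamma\chi_{\Omega^-}\ \text{ in }\sss^n,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $u\in C^1(\sss^n)$ and the equation holds in the sense of distributions. A.~Bisterzo and S.~Sakaguchi \cite{BS26} derived \eqref{main} from heat conduction. If $\Omega$ and $\Omega^-$ are two conductors with initial temperatures $1$ and $0$, and their interface is isothermic at all times, then integration in time produces a solution of \eqref{main}.

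The model for rigidity results of this kind is the theorem of J.~Serrin \cite{Se71} on the torsion problem, proved with Alexandrov's method of moving planes. It was carried over to the hemisphere and to $\hh^n$ by R.~Molzon \cite{M91} and by S.~Kumaresan and J.~Prajapat \cite{KP98}. For simply connected domains of $\sss^2$ it was obtained by J.~M.~Espinar and L.~Mazet \cite{EM19}, through the Poincar\'e--Hopf theorem.

Accordingly, \cite{BS26} has two main statements on \eqref{main}: the domain is a ball if its boundary lies in a hemisphere, and it is a ball if it is simply connected and $n=2$. We give a simpler proof of the first, under weaker hypotheses. We cannot do the same for the second, because it is false.

The proof of the first statement in \cite{BS26} follows \cite{M91,KS23} and treats the two phases separately. It needs Schauder estimates up to the interface, the alternative between tangency and orthogonality at the critical position, a computation of second derivatives in stereographic coordinates, and Serrin's corner lemma. None of these enters our proof of the following two theorems.

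\begin{theorem}\label{t1}
Let $\Omega\subset\sss^n$ be a nonempty open set with nonempty exterior, and let $\partial\Omega$ lie in a closed hemisphere. If \eqref{main} has a solution $u\in C^1(\sss^n)$, then $\Omega$ is a geodesic ball.
\end{theorem}

\begin{theorem}\label{t2}
Let $\Omega\subset\hh^n$ be a nonempty bounded open set and let $c>0$. If some $u\in C^1(\hh^n)$ satisfies
\[
-\Delta u=\chi_\Omega\ \text{ in }\hh^n,\qquad u=0\ \text{ on }\partial\Omega,\qquad u\to-c\ \text{ at infinity},
\]
then $\Omega$ is a geodesic ball.
\end{theorem}

These contain \cite[Theorems 1.1 and 1.2]{BS26}, where $\Omega$ is connected and $C^{2,\alpha}$ and the hemisphere is open. Our proof is still a reflection argument, and it borrows two ideas. The first is to compare $u$ with its reflection on a whole half-space, across the interface. This comes from L.~E.~Fraenkel's characterization of Euclidean balls by their Newtonian potential \cite{Fr00}; see also \cite{Re09,LZ12}. The second is that one reflection inequality, propagated by rotating the mirror, yields axial symmetry and monotonicity, as in the work of A.~Salda\~na and T.~Weth \cite{SW12}. We combine them by using only the mirrors that miss the barycenter of $\Omega$. These form a connected family, and none of them is a mirror of symmetry, so there is no critical position to analyze.

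\medskip

Our next result concerns the second statement.

\begin{theorem}\label{t3}
There is a simply connected domain $\Omega\subset\sss^2$ of area $2\pi$, bounded by a Jordan curve of class $C^{2,\alpha}$, which is not a geodesic ball and for which \eqref{main} has a solution $u\in C^1(\sss^2)$.
\end{theorem}

The statement in \cite{BS26} comes with two variants, one for semilinear equations and one for first eigenfunctions. They fail as well.

\begin{corollary}\label{c4}
Theorems 1.3, 1.4 and 1.5 of \cite{BS26} are false.
\end{corollary}

The curve in Theorem \ref{t3} resembles the seam of a tennis ball. It arises from two orthogonal great circles by opening their two crossings in opposite ways, as A.~Stern and H.~Lewy did for nodal lines of spherical harmonics \cite{Le77,BH16}. The mechanism is the instability of cross-shaped free boundaries, known from \cite{AW06,MW07}. We exploit it by counting oscillations around the singular solution, in the spirit of W.-Y.~Hsiang \cite{Hs83}. Fixed point maps defined implicitly through a monotone potential, like ours, were used for planar vortex patches in \cite{HTZ26}. We do not claim that our interface is isothermic for the heat flow.

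\medskip

\noindent\textbf{Structure of the paper.} Section \ref{s2} contains the complete proofs of Theorems \ref{t1} and \ref{t2} and is independent of the rest. The counterexample is built in Section \ref{s3}. In Section \ref{s4} we deduce Corollary \ref{c4} and locate the error in \cite{BS26}.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s2}

We prove both theorems at once. Let $M\subset\rr^{n+1}$ be either $\sss^n$, with the Euclidean product $\langle\cdot,\cdot\rangle$, or the hyperboloid $\hh^n=\{\langle x,x\rangle=-1,\ x_0>0\}$, with the Minkowski product. In both cases $\langle x,y\rangle$ is a strictly decreasing function of the distance $d(x,y)$. Setting $\gamma=0$ for $\hh^n$, we have
\begin{equation}\label{level}
-\Delta u=\chi_\Omega+\gamma\chi_{\overline\Omega}-\gamma\qquad\text{and}\qquad\Omega=\{u>0\},
\end{equation}
the latter by the maximum principle in $\Omega$ and in $M\setminus\overline\Omega$.

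For a vector $e$ with $\langle e,e\rangle=1$, consider the half-space and the reflection
\[
H_e:=\{x\in M:\langle x,e\rangle>0\},\qquad R_ex:=x-2\langle x,e\rangle e .
\]
We call $e$ \emph{admissible} if $R_e(\Omega\cap H_{-e})\subset\Omega$, and we set
\[
m:=\int_\Omega x\,\mathrm{dv}(x),\qquad E:=\{e:\ \langle e,e\rangle=1,\ \langle m,e\rangle>0\}.
\]

\begin{lemma}\label{strict}
If $e\in E$ is admissible, then $u>u\circ R_e$ in $H_e$ and $\partial_eu>0$ on $\partial H_e$.
\end{lemma}

\begin{proof}
The function $w:=u-u\circ R_e$ vanishes on $\partial H_e$, and at infinity if $M=\hh^n$. The inclusion defining admissibility passes to $\overline\Omega$, so \eqref{level} gives
\[
-\Delta w\ge g:=\chi_\Omega-\chi_\Omega\circ R_e\ge0\quad\text{in }H_e .
\]
Since $\int_{H_e}g(x)\langle x,e\rangle\,\mathrm{dv}=\langle m,e\rangle>0$, we have $w\not\equiv0$. The strong maximum principle gives $w>0$ in $H_e$, and Hopf's lemma gives $2\partial_eu=\partial_ew>0$ on $\partial H_e$. (Both hold for $C^1$ weakly superharmonic functions, since they only require comparison with a radial harmonic function on an annulus.)
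\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $A$ be the set of admissible vectors in $E$.

\emph{$A$ is nonempty.} By hypothesis some half-space misses $\partial\Omega$. Hence there is $e$ such that either $\Omega\cap H_{-e}=\emptyset$, or $M=\sss^n$ and $H_e\subset\Omega$. This $e$ is admissible. In the first case $\langle m,e\rangle=\int_\Omega\langle x,e\rangle>0$, and in the second $\langle m,e\rangle=-\int_{\sss^n\setminus\Omega}\langle x,e\rangle>0$.

\emph{$A$ is closed in $E$.} If $e$ is a limit of vectors of $A$, then $u\ge u\circ R_e$ in $H_e$ by Lemma \ref{strict}. As $\Omega=\{u>0\}$, the vector $e$ is admissible.

\emph{$A$ is open.} Suppose that non-admissible vectors $e_j$ converge to $e\in A$. Choose $y_j\in\Omega\cap H_{-e_j}$ with
\begin{equation}\label{bad}
u(R_{e_j}y_j)\le0<u(y_j).
\end{equation}
A subsequence converges to some $y\in\overline{H_{-e}}$ with $u(R_ey)\le u(y)$, and Lemma \ref{strict} forces $y\in\partial H_e$. Thus $R_{e_j}y_j-y_j$ is a positive multiple of $e_j$ and tends to $0$. Since $u\in C^1$, \eqref{bad} yields $\partial_eu(y)\le0$, contrary to Lemma \ref{strict}.

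The vector $m$ is a positive multiple of a point $p\in M$: on $\sss^n$ because $E\neq\emptyset$, and on $\hh^n$ because the open future cone is convex. So $E$ is an open hemisphere, respectively a copy of $\sss^{n-1}\times(0,\infty)$. It is connected, and therefore $A=E$.

Finally, let $y\in\Omega$ and let $x\in M$ satisfy $d(x,p)<d(y,p)$. The vector $e:=(x-y)/\sqrt{\langle x-y,x-y\rangle}$ lies in $E$, with $y\in H_{-e}$ and $R_ey=x$. Hence $x\in\Omega$. As $\Omega$ is open, it is a geodesic ball centered at $p$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s3}

We look for a solution of $-\Delta u=\sgn u$ on $\sss^2$ whose zero set is one regular closed curve. We prescribe a small value $\eps>0$ at the north pole $\mathcal N$ and solve the equation in the northern hemisphere. Then we choose $\eps$ so that it also holds in the southern one.

\subsection{A class of trial interfaces}

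We use the Mercator coordinates
\[
(t,\theta)\mapsto(\sech t\cos\theta,\ \sech t\sin\theta,\ \tanh t),
\]
in which $\Delta=\rho^{-1}(\partial_t^2+\partial_\theta^2)$ with $\rho(t):=\sech^2t$. Note that
\begin{equation}\label{rho}
\rho(t-s)\rho(s)\ge\rho(t)\quad\text{for }0\le s\le t .
\end{equation}
Let $I:=[-\frac\pi4,\frac\pi4]$. A function on $\sss^2$ is called \emph{symmetric} if it is even under the reflections in the meridians $\theta=\pm\frac\pi4$ and odd under the half-turn $(t,\theta)\mapsto(-t,-\theta)$.

Let $\mathcal B:=\{f\in C([0,\infty)):|f|\le\rho\}$, with the supremum norm. For $f\in\mathcal B$ and $t\ge0$ set
\[
\Theta(t):=\frac\pi4\,\frac{f(t)}{\rho(t)}\in I,\qquad L(t):=\int_0^t\cos2\Theta(s)\,ds,
\]
and put $\Theta(t):=-\Theta(-t)$ for $t<0$. Let $\omega_f$ be the symmetric function equal to $\sgn(\theta-\Theta(t))$ a.e.\ on the lune $\rr\times I$. It has zero mean, so $-\Delta U=\omega_f$ has a unique solution $U=U_f$ with zero mean, and $U_f$ is symmetric. Fix $\alpha\in(0,1)$. By the $W^{2,p}$ estimates, the $U_f$ are bounded in $C^{1,\alpha}(\sss^2)$ and $f\mapsto U_f$ is continuous into $C^1(\sss^2)$.

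Expand $U=\sum_{j\ge0}c_j(t)\cos2j(\frac\pi4-\theta)$. Computing the Fourier coefficients of $\omega_f$, we find that $c_0''=f$ for $t>0$, and that for $j\ge1$
\begin{equation}\label{modes}
-c_j''+4j^2c_j=g_j:=\frac{4\rho}{\pi j}\sin\Big(j\big(\tfrac\pi2-2\Theta\big)\Big)\quad\text{on }\rr .
\end{equation}
Since $U(0,\cdot)$ is odd, $c_{2k}(0)=0$ for all $k\ge0$. Finally, define
\begin{gather*}
b(t):=U(t,0)-c_0(t)=\sum_{k\ge1}(-1)^kc_{2k}(t),\\
q_0(t):=\frac{2\tanh t}{t}\quad(q_0(0):=2),\qquad\beta(t):=\frac14-\frac{e^{-6t}}6 .
\end{gather*}

\begin{lemma}\label{est}
For $f\in\mathcal B$, $t\ge0$ and $\theta\in I$, the following hold.
\begin{itemize}
\item[(i)] $\displaystyle U_\theta(t,\theta)\ge\frac{\cos2\theta}{2\pi}\int_0^\infty\!\rho(t-s)\rho(s)\cos2\Theta(s)\,ds\ge\frac{\rho(t)L(t)}{2\pi}\cos2\theta$.
\item[(ii)] If $f=0$, then $U(t,0)=0$ and $U_\theta(t,0)=4\rho(t)/(\pi q_0(t))$.
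\item[(iii)] $\mp U_t(t,\pm\frac\pi4)\ge\rho(t)\big(\frac{L(t)}{2\pi}-2\big)$.
\item[(iv)] Let $0<\mu\le2$, and suppose that $|f|\le W$, $W''=\mu^2W$ and $|W'|\le\mu W$ on $[0,\infty)$. Then $|b(t)|\le\beta(t)W(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $U_\theta$ is bounded and vanishes on the sides of the strip $\rr\times I$. Its flat Laplacian there is $-2\rho(t)\,\delta(\theta-\Theta(t))$. Hence
\[
U_\theta(t,\theta)=2\int_\rr G(t-s,\theta,\Theta(s))\rho(s)\,ds,
\]
where
\[
G(\tau,\theta,\phi)=\frac1{4\pi}\log\frac{\cosh2\tau+\cos2(\theta+\phi)}{\cosh2\tau-\cos2(\theta-\phi)}
\]
is the Green function of the strip. From $\log(X/Y)\ge(X-Y)/X$ we get $G\ge\frac1{4\pi}\rho(\tau)\cos2\theta\cos2\phi\ge0$. This and \eqref{rho} give (i).

(ii) Here $U$ is odd in $\theta$. With $y=\tanh(t-s)$, the formula above becomes
\[
U_\theta(t,0)=\frac{\rho(t)}\pi\int_{-1}^1\frac{-\log|y|\,dy}{(1-y\tanh t)^2}
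=\frac{2\rho(t)}\pi\sum_{k\ge0}\frac{\tanh^{2k}t}{2k+1}=\frac{2\rho(t)}\pi\,\frac t{\tanh t}.
\]

(iii) For $j\ge1$ the function $c_j$ is bounded, so \eqref{modes} gives
\[
c_j'(t)=-\frac12\int_\rr\sgn(t-s)\,e^{-2j|t-s|}g_j(s)\,ds .
\]
Since $\rho(s)\le e^{2|t-s|}\rho(t)$, we have $|c_j'|\le\frac{2\rho}{\pi j(j-1)}$ for $j\ge2$. These bounds add up to $2\rho/\pi$ and justify termwise differentiation. Also $|c_0'(t)|\le\int_t^\infty\rho\le\rho(t)$. For $j=1$ we have $g_1=\frac4\pi\rho\cos2\Theta\ge0$. We use $e^{-2(t-s)}\ge\frac14\rho(t-s)$ and \eqref{rho} for $0\le s\le t$, and $\rho(s)\le\rho(t)$ for $s\ge t$, to obtain $-c_1'\ge\rho\,(\frac L{2\pi}-\frac1\pi)$. The claim follows from $\mp U_t(t,\pm\frac\pi4)\ge-c_1'-\sum_{j\ne1}|c_j'|$ and $1+\frac3\pi<2$.

(iv) By \eqref{modes}, $|g_{2k}|=\frac{2\rho}{\pi k}|\sin4k\Theta|\le2|f|\le2W$ for $k\ge1$. Moreover, $c_{2k}$ vanishes at $0$ and at $+\infty$, and $e^{-2t}W(t)\le W(0)\le e^{2t}W(t)$. The maximum principle on $[0,\infty)$ gives
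\[
|c_{2k}(t)|\le2\,\frac{W(t)-W(0)e^{-4kt}}{16k^2-\mu^2}\le2W(t)\,\frac{1-e^{-(4k+2)t}}{16k^2-4}.
\]
Now sum over $k$, keeping the exponential only for $k=1$, and use $\sum_{k\ge1}\frac2{16k^2-4}=\frac14$.
\end{proof}

\subsection{A fixed point problem}

For $0\le\eps\le1$ and $f\in\mathcal B$ with $\|f\|\le\frac14$, put
\[
u:=U_f-U_f(\mathcal N)+\eps,\qquad a(t):=\eps+\int_t^\infty(s-t)f(s)\,ds .
\]
Then $a=c_0-U_f(\mathcal N)+\eps$, because both sides have second derivative $f$ and limit $\eps$. Consequently
\begin{equation}\label{ua}
u(t,0)=a(t)+b(t)\qquad\text{and}\qquad u=U_f+a(0).
\end{equation}

Since $\|f\|\le\frac14$, we have $\cos2\Theta\ge\frac12$ on $[0,1]$. By Lemma \ref{est}(i), all the functions $u$, and all their $C^1$ limits, are therefore strictly increasing in $\theta\in I$ for each $t\ge0$. Let $\Theta^*(t)$ be the unique minimum point of $|u(t,\cdot)|$ in $I$, and define
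\[
F(\eps,f):=\frac4\pi\,\rho\,\Theta^* .
\]
By uniqueness of the minimum point, $\Theta^*$ is continuous, and $C^1$ convergence of the functions $u$ implies locally uniform convergence of $\Theta^*$, hence uniform convergence of $\rho\Theta^*$. The functions $u$ form a relatively compact subset of $C^1(\sss^2)$. Thus $F$ is a continuous map into $\mathcal B$ with relatively compact image.

\begin{lemma}\label{q}
We have $F(\eps,f)=-q\,(a+b)$ on $[0,\infty)$, where $q=q_{\eps,f}$ is a positive function and $\sup|q-q_0|\to0$ as $\eps+\|f\|\to0$.
\end{lemma}

\begin{proof}
If $u(t,0)=0$, then $\Theta^*(t)=0$ and we set $q(t):=q_0(t)$. Otherwise the identity defines $q(t)$ by \eqref{ua}. In that case $\Theta^*(t)$ and $u(t,0)$ have opposite signs, and $|u(t,0)|\ge|u(t,\Theta^*(t))-u(t,0)|$. Hence
\begin{equation}\label{qbound}
0<q(t)\le\frac{4\rho(t)}\pi\left(\int_0^1U_\theta(t,s\Theta^*(t))\,ds\right)^{-1},
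\end{equation}
with equality on the right if $|\Theta^*(t)|<\frac\pi4$.

Fix $T>0$ and let $\eps+\|f\|\to0$. Then $u\to U_0$ in $C^1$, so $\Theta^*\to0$ and $q\to q_0$ uniformly on $[0,T]$, by Lemma \ref{est}(ii). For $t\ge T$ we have $q_0(t)\le2/T$, while \eqref{qbound}, Lemma \ref{est}(i) and $\int_0^1\cos(2s\Theta^*)\,ds\ge\frac2\pi$ give $q(t)\le4\pi/L(T)$. As $L(T)\to T$, we get $\limsup\,\sup|q-q_0|\le4\pi/T$, and $T$ is arbitrary.
\end{proof}

We now fix the constants. The continuous function
\[
q_0(t)\big(\tfrac14+\beta(t)\big)=\frac{\tanh t}t\Big(1-\frac{e^{-6t}}3\Big)
\]
is less than $1$ on $[0,\infty)$ and tends to $0$. So there are $\mu\in(1,2)$ and $\eta,\kappa\in(0,1)$ with $(q_0+\eta)(\mu^{-2}+\beta)\le\kappa$. By Lemma \ref{q} and continuity, there is $\delta\in(0,\frac14]$ such that, whenever $\eps\le\delta$ and $\|f\|\le\delta$,
\begin{gather}
q\le3\quad\text{and}\quad q\,(\mu^{-2}+\beta)\le\kappa\quad\text{on }[0,\infty),\label{contr}\\
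L(13)>4\pi\quad\text{and}\quad\pm u(t,\pm\tfrac\pi4)>0\quad\text{for }0\le t\le13.\label{edge}
\end{gather}
Since $\mu<2$, there is $T_0>0$ with $\rho(t)\le\delta e^{-\mu t}$ for $t\ge T_0$. Set
\[
\mathcal K:=\{f\in\mathcal B:|f|\le\delta e^{-\mu t}\},\qquad\eps_0:=\tfrac13(1-\kappa)\delta e^{-\mu T_0}.
\]
If $\eps\le\eps_0$ and $|f|\le Ke^{-\mu t}$ with $K\le\delta$, then $|a|\le\eps+\mu^{-2}Ke^{-\mu t}$. Lemma \ref{est}(iv), Lemma \ref{q} and \eqref{contr} then give
\begin{equation}\label{inv}
|F(\eps,f)|\le3\eps+\kappa Ke^{-\mu t}.
\end{equation}
Using \eqref{inv} with $K=\delta$ for $t\le T_0$, and $|F|\le\rho$ for $t\ge T_0$, we see that $F$ maps $[0,\eps_0]\times\mathcal K$ into $\mathcal K$. The set
\[
\mathcal S:=\{(\eps,f)\in[0,\eps_0]\times\mathcal K:F(\eps,f)=f\}
\]
is compact. Applying \eqref{inv} with the least possible $K$ shows that $f=0$ at any point of $\mathcal S$ with $\eps=0$. By compactness, $\|f\|\to0$ and $\sup|q-q_0|\to0$ as $\eps\to0$, uniformly on $\mathcal S$. On $\mathcal S$ we also have
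\begin{equation}\label{ode}
a''=f=-q\,(a+b).
\end{equation}
The next lemma says that \eqref{ode} oscillates, as $a''+\frac2ta=0$ does.

\begin{lemma}\label{osc}
If $(\eps,f)\in\mathcal S$ and $\eps>0$, then the zeros of $a$ in $[0,\infty)$ are simple. Their number tends to infinity as $\eps\to0$, uniformly on $\mathcal S$.
\end{lemma}

\begin{proof}
Fix $t_0\ge0$ and set
\[
N:=|a(t_0)|+|a'(t_0)|,\qquad W(t):=\cosh\mu(t-t_0),\qquad K:=\sup\frac{|f|}W .
\]
Taylor's formula gives $|a|\le(N+\mu^{-2}K)W$, and Lemma \ref{est}(iv) gives $|b|\le\beta KW$. By \eqref{ode},
\[
|f|\le q\,\big(N+(\mu^{-2}+\beta)K\big)W .
\]
Now \eqref{contr} yields $K\le3N+\kappa K$. Substituting back, we obtain
\begin{equation}\label{cone}
|f|\le CNqW,\qquad C:=1+\frac4{1-\kappa}.
\end{equation}
If $N=0$, then $f=0$ and $a\equiv\eps>0$, which is absurd. So the zeros are simple.

By \eqref{cone}, $|f|\le2CN\lambda\cosh2(t-t_0)$, where $\lambda:=\sup_{t\ge0}q(t)e^{-(2-\mu)|t-t_0|}$. Lemma \ref{est}(iv), this time with exponent $2$, gives $|b(t_0)|\le CN\lambda/2$. Since $q_0\to0$ at infinity, there is $T_1\ge2$ such that $\lambda\le1/C$ for all $t_0\ge T_1$ and all sufficiently small $\eps$. For these $\eps$,
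\[
|b|\le\tfrac12\big(|a|+|a'|\big)\quad\text{on }[T_1,\infty).
\]

Fix $T\ge T_1$. For $\eps$ small enough we also have $\frac1{2T}\le q\le2$ on $[T,2T]$. At the points of this interval where $a\neq0$, the function $y:=-a'/a$ satisfies
\[
y'=y^2+q\Big(1+\frac ba\Big)\ge y^2+\frac q2(1-|y|)\ge\frac{y^2}2+\frac q4\ge\frac{1+4Ty^2}{8T}.
\]
Thus $\arctan(2\sqrt T\,y)$ has derivative at least $1/(4\sqrt T)$. It follows that $a$ vanishes in every closed subinterval of $[T,2T]$ of length $4\pi\sqrt T$. Since $T$ can be arbitrarily large, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

We use the parametric form of Schauder's fixed point theorem, due to F.~E.~Browder \cite{Br60}; see also \cite[Theorem 1.1]{Am21}.

\begin{theorem*}[Browder]
Let $\mathcal K$ be a nonempty closed bounded convex subset of a Banach space, and let $F:[\eps_1,\eps_0]\times\mathcal K\to\mathcal K$ be continuous with relatively compact image. Then $\{(\eps,f):F(\eps,f)=f\}$ has a connected subset which meets both $\{\eps_1\}\times\mathcal K$ and $\{\eps_0\}\times\mathcal K$.
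\end{theorem*}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Step 1: a solution on the whole sphere.} We claim that $a(0)=0$ at some point of $\mathcal S^+:=\mathcal S\cap\{\eps>0\}$. Suppose not. On $\mathcal S^+$ the function $a$ depends continuously on $(\eps,f)$ in the $C^1$ norm, has only simple zeros, does not vanish at $0$, and satisfies $|a-\eps|\le e^{-2t}$. Hence its number of zeros is finite and locally constant on $\mathcal S^+$. In particular, this number is at most some $Z$ on the compact set $\mathcal S\cap\{\eps=\eps_0\}$. By Browder's theorem, for every $\eps_1\in(0,\eps_0)$ there is a point of $\mathcal S\cap\{\eps=\eps_1\}$ where it is at most $Z$. This contradicts Lemma \ref{osc}.

Fix $(\eps,f)\in\mathcal S^+$ with $a(0)=0$. By \eqref{ua}, $u=U_f$ is symmetric. Since $\Theta=\Theta^*$, we have $\omega_f=\sgn u$ a.e.\ in $(0,\infty)\times I$, and by symmetry a.e.\ on $\sss^2$. Therefore
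\begin{equation}\label{sgn}
-\Delta u=\sgn u\ \text{ in }\sss^2,\qquad u(\pm\mathcal N)=\pm\eps\ne0 .
\end{equation}

\emph{Step 2: the zero set.} We apply \eqref{edge} and Lemma \ref{est}(iii). The function $u(\cdot,\frac\pi4)$ is positive on $[0,13]$ and then decreases to $\eps$, so it is positive on $[0,\infty)$. The function $u(\cdot,-\frac\pi4)$ is negative on $[0,13]$ and then increases to $\eps$ with positive derivative, so it has exactly one zero $t_*$ in $[0,\infty)$.

Recall that $u_\theta>0$ inside the lune and that $u$ is odd under the half-turn. The zeros of $u$ in $\rr\times I$ thus form one arc, a graph over $[-t_*,t_*]$. This arc meets the sides of the lune only at its endpoints $(-t_*,\frac\pi4)$ and $(t_*,-\frac\pi4)$, where $u_t\ne0$. Together with its three reflected copies it forms a Jordan curve $\Gamma=\{u=0\}$, on which $\nabla u\ne0$.

The two components of $\sss^2\setminus\Gamma$ are $\Omega:=\{u>0\}$ and $\Omega^-=\{u<0\}$. They are simply connected and are exchanged by the half-turn. So $|\Omega|=2\pi$ and $\gamma=1$, and \eqref{sgn} shows that $u$ solves \eqref{main}. If $\Omega$ were a ball, its center would be fixed by both reflections, so $\Gamma$ would be the equator. This is impossible, because $(t_*,-\frac\pi4)\in\Gamma$.

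\emph{Step 3: regularity.} We use the partial hodograph transform \cite{KN77}. Near a point of $\Gamma$, rotate $(t,\theta)$ to coordinates $(y,z)$ with $u_z>0$, and define $h\in W^{2,p}\cap C^{1,\alpha}$ by $u(y,h(y,s))=s$. Then \eqref{sgn} becomes the elliptic equation
\[
\partial_y\Big(\frac{h_y}{h_s}\Big)-\partial_s\Big(\frac{1+h_y^2}{2h_s^2}\Big)=\tilde\rho(y,h)\sgn s,
\]
where $\tilde\rho$ is the smooth function $\rho$ written in the new coordinates. The difference quotients of $h$ in $y$ are uniformly bounded. They solve uniformly elliptic linear equations in divergence form, with coefficients bounded in $C^\alpha$ and right-hand sides bounded in $L^\infty$. By the interior $C^{1,\alpha}$ estimate for such equations \cite[Theorem 8.32]{GT83}, $h_y\in C^{1,\alpha}$. Hence $\Gamma$, which is locally the graph of $h(\cdot,0)$, is of class $C^{2,\alpha}$.
\end{proof}

\section{Proof of Corollary \ref{c4}}\label{s4}

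Theorem \ref{t3} contradicts \cite[Theorem 1.3]{BS26}. It also contradicts \cite[Theorem 1.4]{BS26}, whose hypotheses allow the constant nonlinearity $1$ and $\gamma=1$.

Let $\lambda_1$ denote the first Dirichlet eigenvalue. According to \cite[Theorem 1.5]{BS26}, a simply connected domain $\Omega\subset\sss^2$ with $|\Omega|<4\pi$ is a ball if some nontrivial $u\in C^1(\sss^2)$ vanishes on $\partial\Omega$ and solves
\[
-\Delta u=\big(\lambda_1(\Omega)\chi_\Omega+\lambda_1(\Omega^-)\chi_{\Omega^-}\big)u .
\]
Here a counterexample is classical. By the theorem of Stern and Lewy (\cite[Theorem 1]{Le77}, \cite[Section 3]{BH16}), in every odd degree there is a spherical harmonic $u$ whose nodal set is a single regular closed curve. Take degree $3$ and $\Omega=\{u>0\}$. Since $u$ has one sign on each side of the curve, $\lambda_1(\Omega)=\lambda_1(\Omega^-)=12$, and $u$ solves the problem. The antipodal map exchanges $\Omega$ and $\Omega^-$. If $\Omega$ were a ball, it would thus be a hemisphere, whose first eigenvalue is $2$. \qed

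\begin{remark}
The error lies in \cite[Lemma 3.1]{BS26}. That lemma claims that the forms $Q^\pm=\nabla^2u^\pm-\nabla^2v^\pm$ agree on $\partial\Omega$. Here $u^\pm$ are the restrictions of $u$ to the two phases, and
\[
v^+=\log(1+\cos r^+)+\text{const},\qquad v^-=-\gamma\log(1+\cos r^-)+\text{const}
\]
are the radial solutions that match $u$ to first order at the given point, $r^\pm$ being the distances from their centers. The proof takes $\nabla^2v^\pm(\tau,\tau)$ to be zero for the unit tangent $\tau$. For a radial function, however, this quantity is $v'(r)\cot r$, which gives
\[
\nabla^2v^+(\tau,\tau)=\frac{|\nabla u|^2-1}2,\qquad\nabla^2v^-(\tau,\tau)=\frac{\gamma^2-|\nabla u|^2}{2\gamma}.
\]
Since $\nabla^2u^+(\tau,\tau)=\nabla^2u^-(\tau,\tau)$, the two forms agree only where $|\nabla u|^2=\gamma$. This is Serrin's boundary condition, which is not part of \eqref{main}.
\end{remark}

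\end{document}
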